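\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsp}{\mathsf{TSP}}
\newcommand{\lv}{\mathsf{lv}}
\newcommand{\hw}{\hat w}
\newcommand{\rec}{\mathcal R}

\title{A $(1+o(1))$-Approximation of Metric TSP\\ in One Pass and $o(n^2)$ Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the traveling salesman problem (TSP) when the pairwise distances of an $n$-point metric arrive as a stream in arbitrary order. Chen, Khanna, and Tan asked whether one pass and $o(n^2)$ space suffice to estimate the TSP cost within a factor below $2$. We show that they suffice for a factor of $1+o(1)$. Our algorithm is deterministic, outputs a tour along with the estimate, and allows entries of the stream to repeat. It uses $n^2/(\log^* n)^{\Omega(1)}$ bits and exponential time. The ratio cannot be improved to $1$, since the exact cost is known to need $\Omega(n^2)$ bits.

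When the stream lists only the edges of a weighted graph, beating factor $2$ in one pass is known to need $\Omega(n^2)$ bits. We show that a second pass brings the ratio down to $1+o(1)$ in $o(n^2)$ bits.

The algorithms treat short and long distances differently. Short distances cannot be recovered in this space, but we show that a sparse subgraph obtained from the regularity lemma can stand in for them in every tour. Long distances have no such substitute, but the triangle inequality makes them compressible, and in a metric stream we recover all of them approximately.
\end{abstract}

\section{Introduction}

A minimum spanning tree of a weighted graph can be maintained in one pass with $\tilde O(n)$ space, and doubling it gives a $2$-approximation for metric TSP. The basic question about TSP in sublinear models is what it takes to do better.

Chen, Khanna, and Tan \cite{CKT22} studied this question for two kinds of input. A \emph{graph stream} lists the edges of a weighted graph, and the metric is its shortest-path distance. A \emph{metric stream} lists the distance of every pair of points. For graph streams they proved that a ratio of $2-\eps$ in one pass needs $\Omega(\eps^2n^2)$ bits, and they obtained a ratio of $1.96$ in two passes and $\tilde O(n)$ space. For metric streams they proved that the exact cost needs $\Omega(n^2)$ bits in one pass.

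Their paper closes with two problems, both about beating factor $2$ in general metrics. One asks for an algorithm that makes $o(n^2)$ distance queries. It was recently solved by Azarmehr and Behnezhad \cite{AB26}, whose algorithm chooses its queries adaptively. The other asks for an algorithm that makes one pass over a metric stream and uses $o(n^2)$ space.

To our knowledge, the published streaming algorithms with ratio below $2$ all restrict the metric or use several passes. There are one-pass algorithms for unweighted graphs \cite{CKK20,BRRS23} and multi-pass algorithms for $(1,2)$-metrics \cite{AFM25}. For general weights, Alipour \cite{Ali26} obtains a $(3/2+\eps)$-estimate in $\tilde O(\eps^{-4})$ passes. Storing all distances approximately is not an option: even offline, a $(1+\eps)$-approximation of a general metric takes $\Omega(n^2\log(1/\eps))$ bits \cite{IW17}.

\subsection{Our Results}

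We solve the streaming problem of \cite{CKT22}, with a ratio that tends to $1$. As in that paper, weights are positive integers, and we take them to be at most $n^{O(1)}$. Space is measured in bits and includes all working memory, both during the stream and after it. We write $\tsp$ for the cost of an optimal tour.

\begin{theorem}\label{thm:metric}
There is an absolute constant $c>0$ such that the following holds with $\eps=(\log^* n)^{-c}$. A deterministic algorithm makes one pass over a metric stream, uses $O(\eps n^2)$ bits, and outputs a tour and a number $X$ with
\[
\tsp\ \le\ \text{cost of the tour}\ \le\ X\ \le\ (1+O(\eps))\cdot\tsp .
\]
The entries may arrive in any order and may repeat.
\end{theorem}

By the lower bounds of \cite{CKT22}, Theorem~\ref{thm:metric} fails if the ratio is replaced by $1$. It also fails for graph streams, even with ratio $1.99$. So in one pass and $o(n^2)$ space, the best ratio is $2$ for graph streams and $1+o(1)$ for metric streams. Our second result shows that one more pass removes this difference.

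\begin{theorem}\label{thm:graph}
A deterministic algorithm that makes two passes over a graph stream achieves the space bound and the guarantee of Theorem~\ref{thm:metric}.
\end{theorem}

Table~\ref{tab} places these results among the known bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Stream type & Passes & Ratio & Space \\ \hline
Metric & 1 & $1$ & $\Omega(n^2)$ \cite{CKT22}\\
Metric & 1 & $1+o(1)$ & $o(n^2)$ (Theorem~\ref{thm:metric})\\ \hline
Graph & 1 & $2-\eps$ & $\Omega(\eps^2n^2)$ \cite{CKT22}\\
Graph & 2 & $1.96$ & $\tilde O(n)$ \cite{CKT22}\\
Graph & 2 & $1+o(1)$ & $o(n^2)$ (Theorem~\ref{thm:graph})\\
Graph & $\tilde O(\eps^{-4})$ & $3/2+\eps$ & $\tilde O(n/\eps^2)$ \cite{Ali26}\\ \hline
\end{tabular}
\caption{Streaming bounds for TSP in general metrics.}\label{tab}
\end{table}

The results have two limitations. First, the saving over $n^2$ is only a power of $\log^* n$, as in the regularity-based matching algorithm of Assadi, Behnezhad, Khanna, and Li \cite{ABKL23}. We do not improve any bound for $\tilde O(n)$ space. Second, the algorithms take exponential time. No polynomial-time algorithm has ratio $1+o(1)$ unless $\mathsf P=\mathsf{NP}$ \cite{KLS15}.

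\subsection{Technical Overview}

Fix a large constant $K$. Call a distance \emph{short} if it is at most $K\cdot\tsp/n$, and \emph{long} otherwise. Group the distances into \emph{levels} by rounding them to powers of $1+\eps$.

\paragraph{Short distances.}
A level of short distances can be an arbitrary dense graph, so we cannot learn it. On the other hand, $o(n)$ extra short edges cost only $o(\tsp)$. This is the kind of error made by the \emph{matching covers} of Goel, Kapralov, and Khanna \cite{GKK12}. These are sparse subgraphs that preserve, up to $o(n)$ edges, the largest matching between any two vertex sets. Assadi et al.\ \cite{ABKL23} build them from the regularity lemma and apply them to buffers of streamed edges. We use both of these ideas.

What we add is a way to use such a subgraph inside a tour. Exchanging the discarded tour edges for stored edges on the same endpoints nearly preserves the degrees, but it may leave $\Omega(n)$ subtours. We number the discarded edges along the tour and exchange edges only within a residue class. The pieces then join into long paths, and $o(n)$ short edges repair both parity and connectivity.

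\paragraph{Long distances.}
A single long edge can carry a constant fraction of the tour cost, so none can be given up. However, at a long scale the points form few clusters of small radius. The pairs of such a level are therefore contained in a blow-up of a small graph, and all pairs of this blow-up have about the same distance. The difficulty is that the clusters may be revealed only at the very end of the stream.

We deal with this by considering all small blow-ups that contain the pairs in the buffer. A bounded number of them have an intersection, the \emph{container}, that lies almost entirely inside every one of them. In particular it lies almost entirely inside the true one. We predict that all pairs in the container have about the distance of this level, and we record the few pairs that turn out not to. This step needs every pair to appear in the stream, and it is what fails for graph streams. The iterative construction is in the spirit of the container method \cite{KW82}.

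\paragraph{The unknown scale.}
Until the stream ends, we do not know which levels are short. Running both methods on all $\Theta(\log n/\eps)$ levels would use up the small saving that regularity provides. We show that in any buffer, all but $\mathrm{poly}(1/\eps)$ levels can be compressed using only the triangle inequality. The argument uses a hierarchy of nets, as in \cite{HM06,IW17}. We run both methods on the remaining levels and decide at the end which one to trust.

\subsection{Organization}

Section~\ref{sec:proxy} introduces proxy graphs, our substitute for short distances. Section~\ref{sec:prelim} sets up the streaming tools. Theorem~\ref{thm:metric} is proved in Section~\ref{sec:metric}, and Theorem~\ref{thm:graph} in Section~\ref{sec:graph}.

\section{Proxy Graphs}\label{sec:proxy}

Throughout, $V$ is a set of $n$ vertices, and a graph on $V$ is identified with its set of unordered pairs. We use two standard facts.

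\begin{fact}\label{fact:list}
For $x\le1/4$, a set of at most $xn^2$ pairs can be stored and updated in $O(x\log(1/x)\,n^2)$ bits.
\end{fact}

Indeed, sort the pairs and write the gaps between them in a self-delimiting binary code. The bound follows from concavity of the logarithm. An insertion rewrites the list.

Two disjoint vertex sets $A,B$ form a \emph{$\gamma$-regular} pair if, for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\gamma|A|$ and $|B'|\ge\gamma|B|$, the edge densities of $(A',B')$ and $(A,B)$ differ by at most $\gamma$.

\begin{fact}[Regularity lemma \cite{Sze78}]\label{fact:reg}
For $0<\gamma<1/100$ there is a number $T(\gamma)$, bounded by a tower of twos of height $\gamma^{-O(1)}$, with the following property. Every graph on $n\ge T(\gamma)$ vertices has a partition $V_0,V_1,\dots,V_k$ such that $1/\gamma\le k\le T(\gamma)$, $|V_0|\le\gamma n$, $|V_1|=\dots=|V_k|$, and all but at most $\gamma k^2$ of the pairs $(V_p,V_q)$ with $1\le p<q\le k$ are $\gamma$-regular.
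\end{fact}

\begin{definition}
A \emph{$\gamma$-proxy} for a graph $Z$ is a triple $(W,H,R)$, where $H\subseteq Z\subseteq W$ are graphs and $R$ is a set of at most $n^{2/3}$ vertices, such that:
\begin{enumerate}
\item[(P1)] every endpoint of a pair in $W\setminus H$ has an $H$-neighbor in $R$;
\item[(P2)] for every matching $M\subseteq W\setminus H$ and every orientation of its edges, $H$ contains a matching of at least $|M|-2\gamma n$ edges, each joining a tail of $M$ to a head of $M$.
\end{enumerate}
\end{definition}

The graph $H$ is essentially a matching cover. The superset $W$ is useful because it is cheap to store, and it tells us which later edges can be ignored. The next proof follows the plan of \cite{ABKL23}: sample the dense regular pairs, and move a given matching onto few of them.

\begin{lemma}\label{lem:proxy}
If $n\ge 2^{T(\gamma)}$, then every graph $Z$ on $V$ has a $\gamma$-proxy that can be stored in $O(\gamma\log(1/\gamma)\,n^2)$ bits.
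\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:reg} to $Z$, and let $m=|V_1|$. Call a pair of parts \emph{good} if it is $\gamma$-regular and has density at least $2\gamma$. Call a vertex \emph{high} if its degree in $Z$ is at least $\sqrt n$. The greedy algorithm for hitting set gives a set $R$ of $O(\sqrt n\log n)\le n^{2/3}$ vertices that contains a neighbor of every high vertex.

Sample each edge of $Z$ that lies in a good pair independently with probability $\gamma$. Two subsets of size at least $\gamma m$, on opposite sides of a good pair, span at least $\gamma^3m^2$ edges. The sample misses all of these edges with probability at most $e^{-\gamma^4m^2}$, and there are at most $k^24^m$ choices of the subsets. By the union bound and Markov's inequality, some sample has at most $\gamma n^2$ edges and contains an edge between every two such subsets.

Let $H$ consist of this sample and the following edges of $Z$:
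\begin{itemize}
\item the edges outside good pairs, of which there are at most $4\gamma n^2$;
\item the edges with an endpoint that is not high, of which there are at most $n^{3/2}$;
\item one edge from each high vertex to $R$.
\end{itemize}
Let $W$ consist of $H$ and all pairs of high vertices that lie on opposite sides of a good pair. Then $H\subseteq Z\subseteq W$, and (P1) holds. We store $H$ using Fact~\ref{fact:list}. The partition, the good pairs, the high vertices and $R$ take $O(n\log n)$ more bits.

For (P2), let $f(p,q)$ be the number of edges of $M$ oriented from $V_p$ to $V_q$. View the support of $f$ as a bipartite graph with $k$ nodes on each side. While it contains a cycle, alternately increase and decrease $f$ along the cycle until some entry becomes zero. The result is a nonnegative integer matrix $f'$ with the same row and column sums as $f$. It has fewer than $2k$ nonzero entries, all on good pairs.

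Split the tails in $V_p$ into sets $A_{pq}$ of size $f'(p,q)$, and split the heads in $V_q$ into sets $B_{pq}$ of size $f'(p,q)$. A maximal matching of $H$ between $A_{pq}$ and $B_{pq}$ leaves fewer than $\gamma m$ vertices unmatched on each side, by the choice of the sample. The union of these matchings has at least $|M|-2k\gamma m\ge|M|-2\gamma n$ edges.
\end{proof}

We now show that proxies preserve tours. The lemma is stated for closed walks so that it also applies to graph streams. A multigraph is \emph{Eulerian} if all its degrees are even.

\begin{lemma}\label{lem:replace}
Let $d$ be a metric on $V$, and let $\tau>0$. For $1\le j\le Q$, let $(W_j,H_j,R_j)$ be a $\gamma$-proxy such that every pair in $H_j$ has distance at most $\tau$. Let $C$ be a closed walk with at most $2n$ steps that visits every vertex. Let $D_1,\dots,D_Q$ be disjoint sets of steps of $C$, where each step of $D_j$ uses a pair of $W_j\setminus H_j$ with distance at most $\tau$.

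Then, for every integer $2\le\ell\le n$, there is a connected Eulerian multigraph on $V$ that consists of:
\begin{enumerate}
\item[(i)] the steps of $C$ outside $D=\bigcup_jD_j$;
\item[(ii)] at most $|D_j|$ edges from $H_j$ for each $j$, counted with multiplicity;
\item[(iii)] $O(n/\ell+\ell^2Q\gamma n+Qn^{2/3})$ further edges, each of distance at most $3\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $D\neq\emptyset$. List its steps as $e_0,\dots,e_{h-1}$ in the order of $C$, where $e_s$ goes from $x_s$ to $y_s$. Removing them cuts $C$ into \emph{pieces} $P_0,\dots,P_{h-1}$. The piece $P_s$ runs from $y_s$ to $x_{s+1}$, with indices modulo $h$, and may be a single vertex.

Call a vertex \emph{busy} if it is an endpoint of more than $\ell$ steps of $D$. There are at most $4n/\ell$ busy vertices. We build a set $S$, which initially consists of the busy vertices and $R=\bigcup_jR_j$.

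\paragraph{Joining the pieces.}
Each step $e_s\in D_j$ is handled by the first rule that applies to it.
\begin{enumerate}
\item If $\ell$ divides $s$, or if both endpoints are busy, add $x_s$ and $y_s$ to $S$.
\item If exactly one endpoint is busy, use (P1) to take an edge of $H_j$ from the other endpoint to $R_j$. Use it to extend $P_{s-1}$ if that endpoint is $x_s$, and to extend $P_s$ if it is $y_s$.
\item Group the remaining steps by the pair $(s\bmod\ell,\ j)$. Each group has maximum degree at most $\ell$, so it splits into at most $2\ell$ matchings. Apply (P2) to each matching, oriented along $C$. A resulting edge of $H_j$ joins $x_s$ to $y_{s'}$ for some steps $e_s,e_{s'}$ of that matching, and we use it to link the end of $P_{s-1}$ to the start of $P_{s'}$. Add to $S$ the tails and heads that receive no edge.
\end{enumerate}
The new edges satisfy (ii). Rule 3 treats at most $2\ell^2Q$ matchings, and each adds at most $4\gamma n$ vertices to $S$. Hence
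\[
|S|=O(n/\ell+\ell^2Q\gamma n+Qn^{2/3}).
\]

Give $P_s$ the label $s\bmod\ell$. Every link goes from a piece with label $a-1$ to a piece with label $a$, for some $1\le a\le\ell-1$. So the links form no cycle, and they concatenate the pieces into walks that start and end in $S$.

Let $G'$ be the multigraph formed by these walks. Every vertex of $V$ lies on a piece. Therefore $G'$ has at most $|S|$ components, and all its odd-degree vertices lie in $S$.

\paragraph{Repairing parity.}
Let $Y$ be the multigraph formed by $D$ and the new edges. Since $C$ is Eulerian, $Y$ and $G'$ have the same odd-degree vertices. Every edge of $Y$ has distance at most $\tau$. Each of its endpoints lies in $R$ or is an endpoint of a step of $D$, so by (P1) it is within distance $\tau$ of $R$.

Put $\phi(v)=v$ for $v\in S$. For every other endpoint $v$ of an edge of $Y$, let $\phi(v)$ be a vertex of $R$ within distance $\tau$ of $v$. Replace each edge $uv$ of $Y$ by $\phi(u)\phi(v)$. This gives a multigraph on $S$ whose edges have distance at most $3\tau$. It has the same odd-degree vertices as $Y$, because vertices outside $S$ have even degree in $Y$.

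Delete loops and cycles from this multigraph until it is a forest. The forest has fewer than $|S|$ edges, and adding it to $G'$ makes every degree even.

\paragraph{Repairing connectivity.}
There are still at most $|S|$ components, and adding all of $D$ would connect them. So some set of fewer than $|S|$ steps of $D$ connects them. We add each of these twice. The two repairs use fewer than $3|S|$ edges in total, which proves (iii).
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Streams.}
A stream consists of items $(e,w(e))$, where $e$ is a pair of vertices and $w(e)$ is a positive integer. A bound $w_{\max}=n^{O(1)}$ on the weights is known. A pair may appear several times, always with the same weight. In a graph stream the listed pairs form a connected graph, and $d$ denotes its shortest-path metric. In a metric stream every pair is listed and $w=d$. A tour is a cyclic ordering of $V$, and its cost is measured in $d$.

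\paragraph{Parameters.}
We take $1/\eps\ge100$ to be an integer, and we set
\[
\gamma=\eps^{48},\qquad \ell=\eps^{-13}.
\]
We assume that $n\ge2^{T(\gamma)}$. This allows $1/\eps=\lfloor(\log^*n)^c\rfloor$ for a small constant $c$, once $n$ exceeds an absolute constant. For smaller $n$ we store the whole input. Terms of order $n^{2-\Omega(1)}$ are smaller than $\eps^an^2$ for every fixed $a$, and we absorb them without comment.

Whenever we use Lemma~\ref{lem:replace}, we will have $Q\le\eps^{-9}$. Its part (iii) then contributes $O(\eps^{13}n)$ edges.

\paragraph{Computation.}
Each object below has a short encoding and a property that can be checked by enumeration. We find it by trying all encodings. For example, (P2) is checked by enumerating matchings, which takes $\tilde O(n)$ bits. Shortest paths in an implicitly stored graph are computed on demand by Dijkstra's algorithm in $\tilde O(n)$ bits. Optimal tours are found by enumerating orderings. So the working memory is within a constant factor of the size of the stored objects.

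\paragraph{Levels.}
Let $c_i=(1+\eps)^i$. The \emph{level} $\lv(e)$ of a listed pair $e$ is the integer $i$ with $c_{i-1}<w(e)\le c_i$. There are $O(\log n/\eps)$ levels. We say that $e$ \emph{fits} level $i$ if $|\lv(e)-i|\le7$. In that case
\begin{equation}\label{eq:fit}
w(e)\le c_{i+7}\le(1+\eps)^{15}\,w(e).
\end{equation}

\paragraph{The backbone.}
We keep a greedy spanner \cite{ADDJS93} for each level. An arriving edge is stored, with its weight, unless its endpoints are already joined by a path of at most three stored edges of the same level. No level contains a $4$-cycle, so this takes $\tilde O(n^{3/2})$ bits. We call the stored graph the \emph{backbone} and write $b$ for its shortest-path distance.

Once $e$ has arrived, $d(e)\le b(e)\le3(1+\eps)w(e)\le4w(e)$. Hence $d\le b\le4d$ on all pairs after a full pass. At that point, let $t$ be the optimal tour cost in the metric $b$, and set
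\begin{equation}\label{eq:tau}
\tau=\frac{t}{\eps^{12}n}.\qquad\text{Note that }\ \tsp\le t\le4\cdot\tsp .
\end{equation}
Level $i$ is \emph{long} if $c_i>\tau$, and \emph{short} otherwise.

\begin{observation}\label{obs:labels}
In a metric stream, for $x\le\eps$, a set of at most $xn^2$ pairs that have already arrived can be stored with their levels in $O(x\log(1/x)\,n^2)$ bits.
\end{observation}

\begin{proof}
After $e$ arrives, we always have $b(e)/4\le w(e)\le b(e)$. This confines $\lv(e)$ to at most $2/\eps$ consecutive integers. So it is enough to store $\lv(e)$ modulo $2/\eps$ next to each pair in the list of Fact~\ref{fact:list}.
\end{proof}

\paragraph{Blow-ups.}
For a graph $Z$ and a map $\pi:V\to V$, define
\[
Z^\pi=\big\{xy:\ \{\pi(x),\pi(y)\}=\{\pi(u),\pi(v)\}\text{ for some }uv\in Z\big\}.
\]
Clearly $Z\subseteq Z^\pi$. A graph of this form with $|\pi(V)|\le k$ is a \emph{$k$-blow-up}. It can be stored in $k^2+O(n\log n)$ bits.

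\begin{observation}\label{obs:fit}
In a metric stream, suppose that all pairs of $Z$ have level $i$, and that $w(v,\pi(v))\le\eps c_i$ for all $v$. Then every pair of $Z^\pi$ fits level $i$.
\end{observation}

\begin{proof}
By the triangle inequality, the distance of such a pair is within $4\eps c_i$ of a number in $(c_{i-1},c_i]$. So it lies in $[(1-5\eps)c_i,\,(1+4\eps)c_i]$, which is contained in $(c_{i-8},c_{i+4}]$.
\end{proof}

\section{A One-Pass Algorithm for TSP in Metric Streams}\label{sec:metric}

In this section we prove Theorem~\ref{thm:metric}. We first give two subroutines that compress a buffer of pairs. Neither of them needs to know $\tau$.

\subsection{Subroutine I: Containers}

\begin{lemma}\label{lem:container}
Given a set $Z$ of pairs of level $i$, we can compute a graph $U\supseteq Z$, stored in $O(\eps^{11}n^2)$ bits, with the following property. If level $i$ turns out to be long, then at most $\eps^{11}n^2$ pairs of $U$ do not fit level $i$.
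\end{lemma}

We call $U$ the \emph{container} of $Z$.

\begin{proof}
Start with $U$ equal to the set of all pairs. While some $\eps^{11}n$-blow-up $F$ satisfies
\[
Z\subseteq F\qquad\text{and}\qquad|U\setminus F|>\eps^{11}n^2,
\]
replace $U$ by $U\cap F$. There are at most $\eps^{-11}$ iterations. We store $U$ as the list of chosen blow-ups, which takes $\eps^{-11}\cdot O(\eps^{22}n^2)$ bits.

Suppose that $c_i>\tau$. Take a maximal set of points with pairwise distances greater than $\eps c_i$. If it has $k\ge2$ points, then $\tsp\ge k\eps c_i$, and so $k\le t/(\eps\tau)=\eps^{11}n$. Let $\pi$ send each vertex to a nearest point of this set.

Then $Z^\pi$ is an $\eps^{11}n$-blow-up that contains $Z$. Since the loop has stopped, $|U\setminus Z^\pi|\le\eps^{11}n^2$. All pairs of $Z^\pi$ fit level $i$, by Observation~\ref{obs:fit}.
\end{proof}

\subsection{Subroutine II: Summaries}

For a set $Z$ of pairs, let $Z_i$ be the set of its pairs of level $i$.

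\begin{lemma}\label{lem:summary}
Given a set $Z$ of pairs and their levels, we can compute a set of at most $\eps^{-7}$ \emph{heavy} levels and, for every other level $i$, a graph $F_i\supseteq Z_i$ all of whose pairs fit level $i$. The graphs $F_i$ can be stored in $O(\eps^3n^2)$ bits in total.
\end{lemma}

We call the collection of graphs $F_i$ the \emph{summary} of $Z$.

\begin{proof}
Give each $e\in Z$ the length $c_{\lv(e)}$. Let $\delta$ be the resulting shortest-path distance, truncated at $2w_{\max}$. Then $\delta$ is a metric, $\delta\ge w$ on all pairs, and $\delta(e)\le c_i$ for $e\in Z_i$.

Order the vertices by farthest-first traversal in $\delta$ \cite{Gon85}. That is, $v_1$ is arbitrary, and $v_j$ maximizes the distance to $\{v_1,\dots,v_{j-1}\}$. Let $\rho(v_j)$ be this distance, and put $\rho(v_1)=\infty$. The values $\rho(v_j)$ are nonincreasing, so:
\begin{enumerate}
\item[(a)] $\delta(x,y)\ge\min\{\rho(x),\rho(y)\}$ for all $x\ne y$;
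\item[(b)] for all $r>0$, every vertex is within distance $r$ of the set $\{v:\rho(v)\ge r\}$.
\end{enumerate}
Let $\pi_i$ send each vertex to a nearest vertex with $\rho\ge\eps c_i$, and put $F_i=Z_i^{\pi_i}$. By (b) and Observation~\ref{obs:fit}, every pair of $F_i$ fits level $i$.

Let $N_i=\{v:\eps c_i\le\rho(v)\le4c_i\}$. A vertex lies in at most $1+\log_{1+\eps}(4/\eps)\le\eps^{-2}$ of these sets, so $\sum_i|N_i|\le\eps^{-2}n$. Call level $i$ heavy if $|N_i|>\eps^5n$. There are at most $\eps^{-7}$ heavy levels.

To store $F_i$, it suffices to store $\pi_i$ and the images of the pairs of $Z_i$. Let $xy$ be the image of $uv\in Z_i$. We have $x\ne y$, because $\delta(u,v)>c_{i-1}>2\eps c_i$. We also have $\delta(x,y)\le(1+2\eps)c_i\le2c_i$. Assume that $\rho(y)\le\rho(x)$. Then (a) gives $y\in N_i$, and either $x\in N_i$ or $\rho(x)>4c_i$.

For a fixed $y$, at most one vertex with $\rho>4c_i$ lies within distance $2c_i$ of $y$, again by (a). So the images consist of pairs inside $N_i$ and at most $n$ other pairs. Thus $F_i$ takes $|N_i|^2+O(n\log n)$ bits. Finally, the sum of $|N_i|^2$ over the levels that are not heavy is at most $\eps^5n\cdot\eps^{-2}n=\eps^3n^2$.
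\end{proof}

\subsection{The Algorithm and its Analysis}

The algorithm maintains the backbone, a \emph{buffer} of pairs with their levels, a collection of summaries, and a sequence of \emph{records}. A record consists of a level $i$, a container $U$, a $\gamma$-proxy $(W,H,R)$, and an \emph{exception list}.

To \emph{test} a pair $e$ against a record means the following. If $e\in U$ and $e$ does not fit level $i$, add $e$ and its level to the exception list, unless the list already contains $e$ or already has $\lfloor\eps^{11}n^2\rfloor$ pairs.

A pair $e$ is \emph{settled} if it lies in some graph $F_i$ of a stored summary, or if it lies in $U\cap W$ for a record of level $\lv(e)$. A settled pair stays settled.

\paragraph{Algorithm.}
When a pair $e$ arrives:
\begin{enumerate}
\item Update the backbone.
\item Test $e$ against every record.
\item If $e$ is neither settled nor in the buffer, add it to the buffer.
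\item If the buffer has at least $\eps^2n^2$ pairs, flush it.
\end{enumerate}
We also flush the buffer when the stream ends. To \emph{flush} a buffer $Z$:
\begin{enumerate}
\item Store the summary of $Z$ given by Lemma~\ref{lem:summary}.
\item For each heavy level $i$, create a record with the container of $Z_i$, a $\gamma$-proxy for $Z_i$, and an empty exception list.
\item Test every pair of $Z$ against every new record, and empty the buffer.
\end{enumerate}

After the last flush, compute $t$ and $\tau$ as in \eqref{eq:tau}. Call a record long or short according to its level. For every pair $e$, let $\hw(e)$ be the minimum of those of the following values that apply:
\begin{enumerate}
\item[(E1)] $b(e)$;
\item[(E2)] $c_{i+7}$, if $e$ lies in a graph $F_i$ of a stored summary;
\item[(E3)] $c_{\lv(e)}$, if $e$ is on an exception list;
\item[(E4)] $c_i$, if $e$ lies in the graph $H$ of a record of level $i$;
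\item[(E5)] $c_{i+7}$, if neither (E2) nor (E3) applies, $e$ lies in the container of some long record, and $i$ is the level of the earliest such record.
\end{enumerate}
Let $X$ be the minimum $\hw$-cost of a closed walk that visits all vertices. Output $X$ and the order in which such a walk first visits the vertices.

\paragraph{Space Analysis.}
A flush settles every pair in the buffer. Indeed, $Z_i\subseteq F_i$ if level $i$ is not heavy, and $Z_i\subseteq U\cap W$ if it is. So no pair enters the buffer twice, and there are at most $\eps^{-2}$ flushes, however long the stream is. Hence there are at most $\eps^{-9}$ records.

The buffer takes $O(\eps^2\log(1/\eps)\,n^2)$ bits, by Observation~\ref{obs:labels}. The summaries take $\eps^{-2}\cdot O(\eps^3n^2)$ bits. Each record takes $O(\eps^{10}n^2)$ bits, by Lemmas~\ref{lem:proxy} and~\ref{lem:container} and Observation~\ref{obs:labels}. The values $\hw(e)$ are computed on demand. The total is $O(\eps n^2)$ bits.

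\paragraph{Proof of Correctness.}
The next claim shows that no distance is underestimated, and that every distance is either recovered approximately or represented by a short proxy.

\begin{claim}\label{clm:decode}
Every pair $e$ satisfies $\hw(e)\ge w(e)$. Moreover, at least one of the following holds:
\begin{itemize}
\item $\hw(e)\le(1+\eps)^{15}w(e)$;
\item $e\in W\setminus H$ for the proxy of some short record of level $\lv(e)$.
\end{itemize}
\end{claim}

\begin{proof}
The values (E1)--(E4) are at least $w(e)$. For (E2) this follows from Lemma~\ref{lem:summary} and \eqref{eq:fit}, and for (E4) from $H\subseteq Z_i$. If (E2) or (E3) applies, it gives a value of at most $(1+\eps)^{15}w(e)$, and we are done. Assume that neither applies.

The pair $e$ appears in the stream, so it is settled in the end, and not by a summary. Let $\rec'$ be the earliest record that settles it.

\emph{Case 1: $\rec'$ is short.} Then $w(e)\le\tau$. The value (E5), if it applies, is greater than $\tau$, so $\hw(e)\ge w(e)$. If $e$ lies in the graph $H$ of $\rec'$, then (E4) gives $\hw(e)\le(1+\eps)w(e)$. Otherwise $e\in W\setminus H$.

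\emph{Case 2: $\rec'$ is long.} Then (E5) applies. Let $\rec$ be the record that it uses, and let $i$ be its level. The container of $\rec'$ contains $e$, so $\rec$ was created no later than $\rec'$.

We show that $e$ was tested against $\rec$. Consider the first arrival of $e$. If $e$ was settled at that time, then $\rec'$ already existed, and therefore so did $\rec$. Otherwise $e$ entered the buffer, and $\rec'$ was created by the next flush. Then $\rec$ either existed when $e$ arrived or was created by that same flush. In each case the test took place.

Since $\rec$ is long, Lemma~\ref{lem:container} shows that its exception list has room for all pairs of its container that do not fit level $i$. The pair $e$ was tested and is not on the list, so it fits level $i$. By \eqref{eq:fit}, the value (E5) lies between $w(e)$ and $(1+\eps)^{15}w(e)$.
\end{proof}

Since $\hw\ge w$ and $w$ is a metric, the output tour costs at most $X$. It remains to bound $X$.

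Let $C$ be an optimal tour. Let $D$ be the set of its edges $e$ with $\hw(e)>(1+\eps)^{15}w(e)$. By Claim~\ref{clm:decode}, we can assign each $e\in D$ to a short record of level $\lv(e)$ for which $e\in W\setminus H$. All edges of $D$, and all edges of the graphs $H$ of short records, have distance at most $\tau$. So we may apply Lemma~\ref{lem:replace} to the proxies of the short records. We bound the $\hw$-cost of the resulting multigraph in three parts.
\begin{enumerate}
\item[(i)] An edge $e$ of $C$ outside $D$ costs at most $(1+\eps)^{15}w(e)$.
\item[(ii)] For a record of level $i$, each edge of $H$ costs at most $c_i$ by (E4), while each edge of $D$ assigned to this record has weight greater than $c_i/(1+\eps)$. So these edges cost at most $(1+\eps)\,w(D)$ in total.
\item[(iii)] Each of the $O(\eps^{13}n)$ further edges costs at most $4\cdot3\tau$, by (E1). By \eqref{eq:tau}, their total cost is $O(\eps^{13}n\tau)=O(\eps)\cdot\tsp$.
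\end{enumerate}
An Euler tour of the multigraph is a closed walk that visits all vertices. Therefore
\[
X\le(1+\eps)^{15}\cdot\tsp+O(\eps)\cdot\tsp=(1+O(\eps))\cdot\tsp .
\]
This completes the proof of Theorem~\ref{thm:metric}.

\section{A Two-Pass Algorithm for TSP in Graph Streams}\label{sec:graph}

In this section we prove Theorem~\ref{thm:graph}. The first pass reveals the scale $\tau$ and the clusters at every long level, so containers and summaries are not needed.

\paragraph{Algorithm.}
In the first pass, build the backbone, and compute $t$ and $\tau$. Call a short level $i$ \emph{tiny} if $c_i\le\eps t/n$, and \emph{middle} otherwise. There are at most $1+\log_{1+\eps}\eps^{-13}\le\eps^{-2}$ middle levels.

For each long level $i$, choose a maximal set of vertices with pairwise $b$-distances greater than $\eps c_i$. Its size $k_i$ is at most $\max\{1,t/(\eps c_i)\}$. Let $\pi_i$ send each vertex to a $b$-nearest vertex of this set.

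In the second pass, treat an arriving edge $e=uv$ of level $i$ as follows.
\begin{itemize}
\item If level $i$ is tiny, ignore $e$.
\item If level $i$ is long, mark the entry $\{\pi_i(u),\pi_i(v)\}$ in a $k_i\times k_i$ bit matrix. In the end this matrix describes $E_i^{\pi_i}$, where $E_i$ is the set of all edges of level $i$.
\item If level $i$ is middle, add $e$ and its level to a buffer, unless $e$ is already there or lies in the graph $W$ of a stored proxy of level $i$.
\end{itemize}
When the buffer $Z$ has at least $\eps^2n^2$ edges, and when the pass ends, store a $\gamma$-proxy for $Z_i$ for each middle level $i$, and empty the buffer.

For each pair $e$, let $\hw(e)$ be the minimum of those of the following values that apply:
\begin{itemize}
\item $b(e)$;
\item $(1+4\eps)c_i$, if level $i$ is long and $e\in E_i^{\pi_i}$;
\item $c_i$, if $e$ lies in the graph $H$ of a proxy of level $i$.
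\end{itemize}
Compute $X$ and a tour from $\hw$ as in Section~\ref{sec:metric}.

\paragraph{Space Analysis.}
The bounds $t/(\eps c_i)$ are less than $\eps^{11}n$ and decrease geometrically with ratio $1+\eps$. So the matrices take $O(\eps^{21}n^2)$ bits. The buffer takes $O(\eps^2\log(1/\eps)\,n^2)$ bits, since a middle level is specified by $O(\log(1/\eps))$ bits. No edge enters the buffer twice, so the buffer is emptied at most $\eps^{-2}$ times and there are at most $\eps^{-4}$ proxies. The total is $O(\eps n^2)$ bits.

\paragraph{Proof of Correctness.}
We have $d\le b$, and $\pi_i$ moves each vertex by at most $\eps c_i$ in the metric $b$. The triangle inequality then gives $\hw\ge d$, so the output tour costs at most $X$.

Let $C$ be a closed walk in the input graph that visits all vertices and has minimum weight. Its weight is $\tsp$. It has fewer than $2n$ steps. To see this, fix a spanning tree in the multigraph of its steps. The other steps contain no cycle, since deleting such a cycle would leave a cheaper connected Eulerian multigraph.

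The steps of tiny levels have total $\hw$-cost at most $2n\cdot4\eps t/n=O(\eps)\cdot\tsp$. A step $e$ of a long level has $\hw(e)\le(1+4\eps)(1+\eps)w(e)$. A step $e$ of a middle level lies in the graph $W$ of some proxy of that level. If it also lies in the graph $H$ of this proxy, then $\hw(e)\le(1+\eps)w(e)$. Otherwise we put it in $D$ and assign it to this proxy.

Apply Lemma~\ref{lem:replace} with the metric $d$. Exactly as in Section~\ref{sec:metric}, the edges of part (ii) have $\hw$-cost at most $(1+\eps)\,w(D)$, and those of part (iii) have $\hw$-cost $O(\eps)\cdot\tsp$. Hence $X\le(1+O(\eps))\cdot\tsp$, which proves Theorem~\ref{thm:graph}.

\section{Future Directions}

Two extensions seem natural. The first is a one-pass algorithm for metric streams that has ratio $3/2+\eps$, uses $o(n^2)$ bits, and runs in polynomial time. Proxies are built from regular partitions, which can be found efficiently (see \cite{ABKL23}), and the final tour could be computed by Christofides' algorithm. The main obstacle is the search over blow-ups in Lemma~\ref{lem:container}.

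The second is asymmetric TSP. Our backbone, our summaries, and the parity repair in Lemma~\ref{lem:replace} all rely on symmetry, and we do not know whether Theorem~\ref{thm:metric} holds for directed metrics.

\end{document}
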